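\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Simultaneous Interval Graphs Beyond the Sunflower Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs $G_1,\dots,G_k$, which may share vertices, are \emph{simultaneous interval graphs} if each vertex can be given one interval so that the intervals represent every $G_i$. Jampani and Lubiw gave an $O(n^2\log n)$ recognition algorithm for $k=2$. Linear time is now known in the sunflower case, where every two graphs share the same vertices, and the problem is NP-complete when both $k$ and the sharing are unrestricted.

We determine exactly which ways of sharing vertices are tractable. Suppose that the graphs can be ordered so that every vertex belongs to consecutive graphs, as in a sequence of snapshots in which vertices arrive and depart. We recognize such instances in time $O(\sum_i |V(G_i)|^2)$, for any $k$, and characterize them by a single kind of obstruction. The sunflower case is a special case. For every fixed pattern of sharing that admits no such order, we show that the problem is NP-complete. In particular, it is NP-complete for three graphs.

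\medskip
\noindent{\bf Keywords: Simultaneous Graphs, Interval Graphs, Graph Sandwich Problem, Consecutive Ones Property, Dichotomy}
\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_k$ be graphs with vertex sets $V_1,\dots,V_k$, not necessarily disjoint, and let $n$ be the number of distinct vertices. A \emph{simultaneous representation} assigns a closed real interval $R(v)$ to each vertex $v$ so that, for every $i$, two vertices of $V_i$ are adjacent in $G_i$ exactly when their intervals meet. Vertices with no graph in common may receive intersecting or disjoint intervals. If such a representation exists, $G_1,\dots,G_k$ are \emph{simultaneous interval graphs}. We call $L(v)=\{i: v\in V_i\}$ the \emph{lifetime} of $v$.

Simultaneous representations were introduced by Jampani and Lubiw~\cite{JL12}, with graphs that change over time as a leading application. For two interval graphs they gave an $O(n^2\log n)$ algorithm~\cite{JL10}, which Bl\"asius and Rutter~\cite{BR} improved to linear time. Jampani and Lubiw conjectured that the problem stays polynomial for $k$ graphs in \emph{sunflower position}, where each vertex lies in one graph or in all of them. Rutter and Stumpf~\cite{RS} proved this with a linear-time algorithm. Bok and Jedli\v{c}kov\'a~\cite{BJ} showed that the general problem is NP-complete when $k$ is part of the input. To our knowledge, its complexity was not known for any fixed $k\ge3$.

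Sunflower position is a severe restriction for graphs that change over time: a vertex that is present in two snapshots must be present in all. We say that the graphs are in \emph{consecutive position} if they can be numbered so that every lifetime is a set of consecutive integers. Vertices may then arrive and depart at arbitrary times. Any two graphs, and any graphs in sunflower position, are in consecutive position.

The problem is a special case of the interval graph sandwich problem, which is NP-complete~\cite{GKS}. The optional edges are the pairs with disjoint lifetimes. They form a clique for probe interval graphs~\cite{MN} and a complete multipartite graph in the sunflower case. In consecutive position they may form the complement of an arbitrary interval graph.

The closest earlier result on consecutive position concerns points. Fink, Pfretzschner and Stumpf~\cite{FPS} find, in quadratic time, a linear order compatible with a sequence of PQ-trees in which every leaf occurs in consecutive trees. They show that this is equivalent to proper $\mathcal T$-level planarity~\cite{ADDFR}. In our terms, their shared vertices are pairwise non-adjacent. Ours may overlap and nest, so that each graph also constrains the order of the endpoints of intersecting intervals.

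In this paper we prove two theorems.

\begin{theorem}\label{thm:alg}
Given any number of graphs $G_1,\dots,G_k$ in consecutive position, one can decide in time $O(\sum_i|V_i|^2)$ whether they are simultaneous interval graphs. If they are, a simultaneous representation can be found in polynomial time.
\end{theorem}

On sunflower instances the algorithm of~\cite{RS} remains faster. The gain is in scope, and the second theorem shows that the scope cannot be widened to any other pattern of sharing unless P${}={}$NP. A \emph{pattern} is a family $\mathcal L$ of subsets of $\{1,\dots,k\}$. An instance \emph{follows} $\mathcal L$ if $L(v)\in\mathcal L$ for every vertex $v$ that lies in more than one graph. The pattern has the \emph{consecutive ones property} if some ordering of $1,\dots,k$ makes each of its sets consecutive.

\begin{theorem}\label{thm:dich}
Fix $k$ and a pattern $\mathcal L$. Recognizing simultaneous interval graphs among the instances that follow $\mathcal L$ takes $O(n^2)$ time if $\mathcal L$ has the consecutive ones property, and is NP-complete otherwise. In particular, the unrestricted problem is NP-complete for every fixed $k\ge3$.
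\end{theorem}

Our algorithm orients the non-adjacent pairs subject to local equalities, and at first ignores transitivity. The main work is to show that transitivity can always be restored. For a single graph this gives the characterization of interval graphs by \emph{invertible pairs}, due to Feder, Hell, Huang and Rafiey~\cite{FHHR}. Ignoring transitivity is an idea that goes back to Ghouila-Houri~\cite{GH}. Randerath et al.~\cite{Ran} used it for level planarity, where it is equivalent~\cite{BRS} to a Hanani--Tutte theorem~\cite{FPSS}; the parity count in Lemma~\ref{lem:parity} is in that spirit. Our hardness proof encodes numbers by cyclically colored paths that must advance together. This idea comes from Bodlaender and de Fluiter's proof that intervalizing four-colored graphs is NP-complete~\cite{BF}.

\section{Reduction to Orientations}

Until the end of Section~\ref{sec:alg}, the graphs are non-empty and are numbered so that all lifetimes are intervals of integers. We put $V_0=V_{k+1}=\emptyset$. If two graphs disagree on the adjacency of a pair of shared vertices, there is no simultaneous representation, so we assume that they agree. Then $G_i=G[V_i]$, where $G$ is the union of the graphs.

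Two vertices \emph{coexist} if their lifetimes meet. We write $u\approx v$ if $u=v$ or $uv$ is an edge of $G$; such vertices coexist. We use two elementary facts about intervals of integers.
\begin{itemize}
\item[(F1)] Pairwise intersecting intervals have a common element.
\item[(F2)] If $J_1,J_2,J_3,J_4$ are intervals and each meets the next in cyclic order, then $J_1$ meets $J_3$ or $J_2$ meets $J_4$.
\end{itemize}

A \emph{non-edge} is an ordered pair $(u,w)$ of coexisting vertices with $u\not\approx w$. Two non-edges $(u,w)$ and $(u',w')$ are \emph{linked} if $u\approx u'$ and $w\approx w'$. The connected components of this relation are called \emph{classes}. Reversing all the pairs of a class gives a class.

An \emph{orientation} is a set that contains exactly one of $(u,w)$ and $(w,u)$ for every non-edge $(u,w)$. We write $u<w$ if it contains $(u,w)$. An orientation is \emph{consistent} if it is a union of classes. Thus a consistent orientation exists if and only if no class is its own reverse. A \emph{directed triangle} consists of three vertices with $a<b<c<a$.

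\begin{lemma}\label{lem:orient}
$G_1,\dots,G_k$ are simultaneous interval graphs if and only if there is a consistent orientation with no directed triangle. A simultaneous representation can be computed from such an orientation in polynomial time.
\end{lemma}

\begin{proof}
Given a representation, orient each non-edge from left to right. There is no directed triangle. Let $u<w$, and let $(u',w')$ be linked to $(u,w)$. Since $R(u')$ meets $R(u)$ and $R(w')$ meets $R(w)$, the interval $R(w')$ cannot lie entirely to the left of $R(u')$. So $u'<w'$, and the orientation is consistent.

Conversely, take a consistent orientation with no directed triangle. It is transitive in the following sense: if $a<b<c$ and $a$ coexists with $c$, then $a<c$. Indeed, $a\approx c$ would link $(a,b)$ to $(c,b)$, and $c<a$ would give a directed triangle.

Define a digraph $D$ with two nodes $\ell_v,r_v$ for each vertex $v$. For each ordered pair $u,w$ of coexisting vertices, including $u=w$, add the arc $r_u\to\ell_w$ if $u<w$, and the arc $\ell_w\to r_u$ otherwise. If $D$ is acyclic, we place its nodes on the line in topological order and set $R(v)=[\ell_v,r_v]$. This is a simultaneous representation. So suppose that $D$ has a directed cycle, and take a shortest one. Its length is even and at least four.

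Suppose the length is at least six. Give each node the lifetime of its vertex, so that successive nodes have intersecting lifetimes. Let $x_3$ be a node of the cycle whose lifetime ends first, at time $\tau$. Let $x_1,\dots,x_5$ be successive nodes, listed in the direction for which the lifetime of $x_2$ ends no later than that of $x_4$. The lifetime of $x_4$ contains $\tau$. The lifetime of $x_1$ ends no earlier than $\tau$ and begins no later than the end of the lifetime of $x_2$. Hence it meets the lifetime of $x_4$. One of $x_1,x_4$ is an $\ell$-node and the other an $r$-node, so they are joined by an arc. Either direction of this arc gives a shorter directed cycle.

The cycle is therefore $r_{u_1}\to\ell_{w_1}\to r_{u_2}\to\ell_{w_2}\to r_{u_1}$. Here $u_1<w_1$ and $u_2<w_2$, while $u_2<w_1$ and $u_1<w_2$ both fail. If $w_1\approx u_2$ and $w_2\approx u_1$, then $(u_1,w_1)$ is linked to $(w_2,u_2)$, contradicting consistency. By symmetry we may thus assume $w_1<u_2$, so that $u_1<w_1<u_2<w_2$. By (F2), $u_1$ coexists with $u_2$ or $w_1$ coexists with $w_2$. In either case, two applications of transitivity give $u_1<w_2$, a contradiction.
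\end{proof}

\section{Pillars and Bundles}

A consistent orientation may have directed triangles. In this section we trace them to structures, called bundles, inside which certain classes can be reversed safely.

A \emph{window} is an interval $W=[s,t]\subseteq\{1,\dots,k\}$ of integers. Let $V_W=V_s\cup\dots\cup V_t$. By (F1), coexisting vertices of $V_W$ lie in a common $V_\tau$ with $\tau\in W$. A \emph{$W$-pillar} is a set $A\subseteq V_W$ that is connected in $G$ and meets both $V_s$ and $V_t$. It then meets $V_\tau$ for every $\tau\in W$. Two pillars are \emph{separated} if they are disjoint and no edge joins them.

\begin{lemma}\label{lem:parity}
Let $A$ and $B$ be separated $W$-pillars, where $W=[s,t]$. There is a class $[A,B]_W$ with the following properties.

\noindent{\bf 1.} It contains $(A\cap V_s)\times(B\cap V_s)$ and $(A\cap V_t)\times(B\cap V_t)$.

\noindent{\bf 2.} For every $\tau\in W$ and $a\in A\cap V_\tau$, it contains $(a,b)$ for some $b\in B\cap V_\tau$.

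\noindent{\bf 3.} Its reverse is $[B,A]_W$. It is unchanged if $A$ and $B$ are enlarged to separated $W$-pillars. If $A$ and $B$ both meet $V_{t+1}$, it equals $[A,B]_{[s,t+1]}$. If both meet $V_{s-1}$, it equals $[A,B]_{[s-1,t]}$.
\end{lemma}

\begin{proof}
Let $\widehat A$ be the graph whose nodes are the pairs $(a,\tau)$ with $a\in A$ and $\tau\in W\cap L(a)$. We call $\tau$ the level of the node. Horizontal edges join $(a,\tau)$ to $(a',\tau)$ when $aa'$ is an edge of $G$, and vertical edges join $(a,\tau)$ to $(a,\tau+1)$. This graph is connected by (F1). Define $\widehat B$ in the same way.

Fix any class $K$, any $b_0\in B\cap V_s$ and any $b_1\in B\cap V_t$. Take a path in $\widehat B$ from $(b_0,s)$ to $(b_1,t)$. Extend it by two artificial vertical edges, one from $(b_0,s-1)$ at the start and one to $(b_1,t+1)$ at the end. Call the result $P$. Each vertical edge of $P$ belongs to a vertex of $B$. For a node $(a,\tau)$ of $\widehat A$, let $p^+(a,\tau)$ count the edges of $P$ between levels $\tau$ and $\tau+1$ whose vertex $b$ satisfies $(a,b)\in K$. Let $p^-(a,\tau)$ be the corresponding count between levels $\tau-1$ and $\tau$.

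The vertical edges of $P$ that touch level $\tau$ come in pairs: they enter and leave the maximal subpaths of $P$ on that level. As $b$ runs along such a subpath, successive pairs $(a,b)$ are linked non-edges. So either both edges of a pair are counted or neither is. Hence $p^+(a,\tau)$ and $p^-(a,\tau)$ have the same parity, which we denote by $p(a,\tau)$.

Along a vertical edge of $\widehat A$ we have $p^+(a,\tau)=p^-(a,\tau+1)$. Along a horizontal edge from $(a,\tau)$ to $(a',\tau)$ the counts do not change, because $(a,b)$ and $(a',b)$ are linked for every $b\in B\cap V_\tau$. Thus $p$ is constant on $\widehat A$.

For $a_0\in A\cap V_s$, the value $p(a_0,s)$ is odd exactly when $(a_0,b_0)\in K$. For $a_1\in A\cap V_t$, the value $p(a_1,t)$ is odd exactly when $(a_1,b_1)\in K$. Since $K,a_0,b_0,a_1,b_1$ were arbitrary, all the pairs in (1) lie in one class. For that class $p$ is odd everywhere, so $p^+(a,\tau)\ge1$, which proves (2). Each assertion of (3) follows from (1).
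\end{proof}

We omit the subscript $W$ when it is clear. Let $Z\subseteq V_W$. A set $A$ is \emph{covered} by $Z$ if the following holds for all $a\in A$ and $z\in Z$:
\[
\text{if $y\approx a$ and $y$ coexists with $z$, then $y\approx z$.}
\]
Here $y$ ranges over all vertices of $G$, including $a$ itself and those outside $V_W$. The \emph{bundle} $(W,Z)$ has as its \emph{members} the components of $G[V_W\setminus Z]$ that are $W$-pillars and are covered by $Z$. Distinct members are separated. Every $z\in Z$ coexists with some vertex of each member, and is adjacent to it. So, for any member $A$,
\begin{equation}\label{eq:Z}
Z=\{z\in V_W\setminus A: z\text{ has a neighbor in }A\}.
\end{equation}

A member is \emph{late} if it meets $V_{t+1}$, and \emph{early} if it meets $V_{s-1}$. It may be both or neither. Two distinct members form a \emph{free pair} if they are not both late and not both early. The \emph{span} of a class $K$ is the set of all $i$ such that $K$ meets $V_i\times V_i$.

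\begin{lemma}\label{lem:free}
Let $A,B$ be distinct members of a bundle $(W,Z)$, and let $K=[A,B]_W$.

\noindent{\bf 1.} The span of $K$ contains $W$, and it equals $W$ if and only if $A,B$ is a free pair.

\noindent{\bf 2.} If $A,B$ is a free pair, then $A$ is the set of first entries of the pairs in $K$, and $B$ is the set of second entries. Hence $K$ determines $W$, $A$, $B$ and $Z$.
\end{lemma}

\begin{proof}
The span contains $W$ by Lemma~\ref{lem:parity}.2. If $A$ and $B$ are both late, then Lemma~\ref{lem:parity}.3 shows that it also contains $t+1$. If they are both early, it contains $s-1$.

Now let the pair be free. We claim that $K\subseteq A\times B$. Let a non-edge $(a',b')$ be linked to a non-edge $(a,b)\in A\times B$. If $a'\in Z$, then $b'\approx a'$ because $B$ is covered by $Z$, a contradiction. So $a'\in A$ or $a'\notin V_W$. Likewise $b'\in B$ or $b'\notin V_W$.

Suppose $a'\notin V_W$. By symmetry, let its lifetime begin after $t$. Then $a\in V_{t+1}$, so $A$ is late. The vertex $b'$ coexists with $a'$, so its lifetime extends beyond $t$. If $b'\in B$, then $b'\in V_{t+1}$. If $b'\notin V_W$, then its lifetime begins after $t$, and $b\in V_{t+1}$. Either way $B$ is late, a contradiction. Hence $a'\in A$, and similarly $b'\in B$. Since $K$ meets $A\times B$, the claim follows.

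A pair in $A\times B$ can coexist outside $W$ only if $A$ and $B$ are both late or both early. This proves (1). By Lemma~\ref{lem:parity}.2, applied to $[A,B]$ and to $[B,A]$, all vertices of $A$ occur as first entries and all vertices of $B$ as second entries. Finally, $Z$ is given by~\eqref{eq:Z}.
\end{proof}

For the rest of this section, fix a consistent orientation. For separated $W$-pillars we write $A<B$ if the orientation contains $[A,B]_W$. Exactly one of $A<B$ and $B<A$ holds. Three pairwise separated $W$-pillars with $A<B<C<A$ form a \emph{cyclic triple}. For every naming of the three pillars of a cyclic triple,
\begin{equation}\label{eq:cyc}
[A,B]\ne[A,C]\qquad\text{and}\qquad [A,C]\ne[B,C],
\end{equation}
because in each inequality just one of the two classes belongs to the orientation.

\begin{lemma}\label{lem:cover}
Let $A,B,C$ be the $W$-pillars of a cyclic triple, in any order. Let $z\in V_W$ be adjacent to every vertex of $B\cup C$ that coexists with it. Let $\tau\in W\cap L(z)$ and $a\in A\cap V_\tau$. If $y\approx a$ and $y$ coexists with $z$, then $y\approx z$.
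\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}.2 there are $b\in B\cap V_\tau$ and $c\in C\cap V_\tau$ with $(a,b)\in[A,B]$ and $(a,c)\in[A,C]$. Both $b$ and $c$ are adjacent to $z$. If $(y,z)$ were a non-edge, it would be linked to both $(a,b)$ and $(a,c)$, contrary to~\eqref{eq:cyc}.
\end{proof}

Call a cyclic triple $A,B,C$ of $W$-pillars \emph{tidy} if every vertex of $V_W$ that has a neighbor in each of $A$, $B$ and $C$ is adjacent to all vertices of $A\cup B\cup C$ that coexist with it.

\begin{lemma}\label{lem:grow}
If there is a tidy cyclic triple of $W$-pillars, then three members of some bundle with window $W$ form a cyclic triple.
\end{lemma}

\begin{proof}
Choose a tidy cyclic triple for which $U=A\cup B\cup C$ is as large as possible. Consider a vertex $y\in V_W\setminus U$.

Suppose $y$ has neighbors in exactly two of the pillars, say $A$ and $B$. Then $M=A\cup B\cup\{y\}$ is a $W$-pillar separated from $C$. By Lemma~\ref{lem:parity}.3, $[A,C]=[M,C]=[B,C]$, contrary to~\eqref{eq:cyc}. So there is no such vertex.

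Suppose $y$ has neighbors in exactly one pillar, say $A$. Then $A\cup\{y\},B,C$ is a cyclic triple, and we show that it is tidy. Let $z\in V_W$ have a neighbor in each of these three pillars. Then $z\notin U$, and by the previous paragraph $z$ has a neighbor in $A$. So $z$ is adjacent to all vertices of $U$ that coexist with it. If $y$ coexists with $z$, choose $\tau\in W\cap L(y)\cap L(z)$. Lemma~\ref{lem:cover}, applied to the enlarged triple with $a=y$, gives $y\approx z$. The enlarged triple is therefore tidy, contradicting the choice of $U$.

Let $Z$ be the set of vertices of $V_W$ with neighbors in all three pillars. We have shown that $A$, $B$ and $C$ are components of $G[V_W\setminus Z]$. By symmetry it remains to show that $A$ is covered by $Z$. Let $a\in A$ and $z\in Z$, and let $y\approx a$ coexist with $z$. By tidiness and Lemma~\ref{lem:cover}, it suffices to find $\tau\in W\cap L(z)$ and $a'\in A\cap V_\tau$ with $y\approx a'$.

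If $y\in V_W$, choose $\tau\in W\cap L(y)\cap L(z)$. Now $y\in A\cup Z$. If $y\in A$, take $a'=y$. If $y\in Z$, any $a'\in A\cap V_\tau$ will do, by tidiness. If $y\notin V_W$, suppose by symmetry that its lifetime begins after $t$. The vertices $a$ and $z$ lie in $V_W$ and coexist with $y$, so both lie in $V_t$. Take $\tau=t$ and $a'=a$.
\end{proof}

\begin{lemma}\label{lem:climb}
{\bf 1.} If the orientation has a directed triangle, then some bundle contains a cyclic triple.

\noindent{\bf 2.} If a bundle $(W,Z)$ contains a cyclic triple of late members, or a cyclic triple of early members, then some bundle with a window larger than $W$ contains a cyclic triple.
\end{lemma}

\begin{proof}
(1) By (F1), the vertices $a,b,c$ of the triangle lie in a common $V_i$. Then $\{a\},\{b\},\{c\}$ is a tidy cyclic triple for the window $[i,i]$, and Lemma~\ref{lem:grow} applies.

(2) By symmetry, let $A,B,C$ be a cyclic triple of late members, and put $W'=[s,t+1]$. By Lemma~\ref{lem:parity}.3 it is a cyclic triple of $W'$-pillars. By Lemma~\ref{lem:grow} it is enough to show that it is tidy for $W'$. Let $z\in V_{W'}$ have a neighbor in each pillar.

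If $z\in V_W$, then $z\in Z$, and the required adjacencies hold because members are covered by $Z$. Otherwise the lifetime of $z$ begins at $t+1$. Every vertex of $A\cup B\cup C$ that coexists with $z$ then lies in $V_{t+1}$. Suppose one of them, say $a\in A$, is not adjacent to $z$. Let $b\in B$ and $c\in C$ be neighbors of $z$. By Lemma~\ref{lem:parity}.1, $(a,b)\in[A,B]_{W'}$ and $(a,c)\in[A,C]_{W'}$. Both pairs are linked to $(a,z)$, contrary to~\eqref{eq:cyc}.
\end{proof}

\section{Algorithm}\label{sec:alg}

The algorithm computes the classes and answers ``no'' if some class is its own reverse. Otherwise it answers ``yes''. To construct a representation, it starts from any consistent orientation and \emph{repairs} the bundles one at a time, in order of non-increasing window size. A bundle $(W,Z)$ is repaired as follows.
\begin{enumerate}
\item Choose a linear order of its members that agrees with $<$ on the late members and on the early members.
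\item For every free pair $A,B$ with $A$ before $B$ in this order, put $[A,B]_W$ into the orientation and leave $[B,A]_W$ out.
\end{enumerate}

\begin{lemma}\label{lem:repair}
Every repair can be carried out, and the final orientation is consistent and has no directed triangle.
\end{lemma}

\begin{proof}
We show by induction that the orientation stays consistent and that no repaired bundle contains a cyclic triple. Let $(W,Z)$ be the next bundle.

All bundles with larger windows have been repaired. By Lemma~\ref{lem:climb}.2, the relation $<$ has no cyclic triple on the late members, so it orders them linearly. The same holds for the early members. These two orders agree on their common members. They therefore have a common linear extension, obtained by merging them between successive common members. The remaining members may be put at the end. Thus Step~1 is possible.

By Lemma~\ref{lem:free}.2, different ordered free pairs have different classes. So Step~2 is well defined, and it gives a consistent orientation. It changes only classes whose span is exactly $W$. By Lemma~\ref{lem:free}.1, it does not affect the non-free pairs of the bundle. Afterwards $<$ coincides with the chosen linear order on all members, and the bundle has no cyclic triple.

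Let $A',B'$ be members of a previously repaired bundle $(W',Z')$, and suppose that Step~2 changes $[A',B']_{W'}$. This class has span $W$, so $W'\subseteq W$ by Lemma~\ref{lem:free}.1. As $|W'|\ge|W|$, we get $W'=W$, and $A',B'$ is a free pair. Lemma~\ref{lem:free}.2 now gives $Z'=Z$, a contradiction. So earlier repairs are preserved.

At the end no bundle contains a cyclic triple. By Lemma~\ref{lem:climb}.1 there is no directed triangle.
\end{proof}

Lemmas~\ref{lem:orient} and~\ref{lem:repair} give the following characterization, which shows that the algorithm is correct.

\begin{cor}\label{cor:char}
Graphs in consecutive position that agree on their shared pairs are simultaneous interval graphs if and only if no sequence of links leads from a non-edge $(u,w)$ to its reverse $(w,u)$.
\end{cor}

\noindent\textbf{Run time of the algorithm}

\smallskip
Let $n_i=|V_i|$. The algorithms of Booth and Lueker~\cite{BL} test the consecutive ones property and recognize interval graphs in linear time. We use them to number the graphs and to compute an interval model of each $G_i$ separately, with sorted and distinct endpoints. If some $G_i$ has no model, we answer ``no''. We create a record for each ordered pair in each $V_i$, and identify the records of the same pair in successive graphs, checking that they agree on adjacency. All this takes $O(\sum_i n_i^2)$ time.

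There may be too many links to list, so we compute the classes from an auxiliary graph $H$. Say that $v$ \emph{leaves} $u$ if $u$ and $v$ coexist and there is a non-edge $(u,w)$ with $w\approx v$. By (F1), these three vertices lie in a common $V_i$. A pair $(u,v)$ is \emph{active} if each of $u,v$ leaves the other. Every non-edge is active. The nodes of $H$ are the active pairs. Whenever $(u,v)$ is active, $(u,w)$ is a non-edge and $vw$ is an edge of $G$, the graph $H$ has an edge from $(u,v)$ to $(u,w)$ and a \emph{mirror} edge from $(v,u)$ to $(w,u)$.

\begin{lemma}\label{lem:H}
Two non-edges are in the same class if and only if they are in the same component of $H$. The components of $H$ can be found in $O(\sum_i n_i^2)$ time.
\end{lemma}

\begin{proof}
Let $(u,w)$ and $(u',w')$ be linked. By (F2), $u$ coexists with $w'$ or $u'$ coexists with $w$. By symmetry assume the former. The two non-edges show that $(u,w')$ is active, and it is equal or adjacent in $H$ to each of them.

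Conversely, two non-edges that are adjacent in $H$ are linked. Consider an active pair $(u,v)$ that is not a non-edge. Its neighbors in $H$ are the non-edges $(u,w)$ with $w\approx v$ and the non-edges $(u',v)$ with $u'\approx u$. Both kinds occur, and every pair of the first kind is linked to every pair of the second. So all these neighbors lie in one class. This proves the first assertion.

Fix $i$ and $u\in V_i$. Let $w_1,\dots,w_p$ be the vertices that lie entirely to the left of $u$ in the model of $G_i$, sorted by right endpoint. We describe the work for this side; the right side is symmetric. A neighbor $v$ of $u$ in $G_i$ is adjacent to a suffix of this list, determined by the left endpoint of $v$. The suffix is non-empty exactly when $p\ge1$ and $v$ is adjacent to $w_p$. Hence a first pass, taking $O(n_i)$ time for each $i$ and $u$, determines which vertices leave which, and so finds all active pairs.

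In a second pass consider the edges of $H$ from $(u,v)$ to $(u,w_j)$ with $v\in V_i$. Here $v$ is either in the list or a neighbor of $u$. For the edges of the first kind, we keep only a spanning forest of $G[\{w_1,\dots,w_p\}]$, found by one sweep of the model. For the second kind, we keep the edge from $(u,v)$ to $(u,w_p)$ for every active $(u,v)$ with a non-empty suffix. We also keep all the edges of one such $v$ with the longest suffix. The $O(n_i)$ edges kept connect the ends of each edge omitted. We keep their mirror edges as well.

By (F1), every edge of $H$, or its mirror, is considered for some $i$ and $u$. So we obtain a subgraph of size $O(\sum_i n_i^2)$ with the same components as $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The decision procedure and its run time follow from Corollary~\ref{cor:char} and Lemma~\ref{lem:H}. For the construction, note that repairing a bundle with no free pair changes nothing, so such bundles can be skipped. By Lemma~\ref{lem:free}.2, every other bundle is obtained from one of the at most $n^2$ classes: $W$ is its span, $A$ is its set of first entries, and $Z$ is given by~\eqref{eq:Z}. We list these candidates, compute their members from the definition, and repair them in order. This takes polynomial time, and Lemma~\ref{lem:orient} then gives the representation.
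\end{proof}

Recognizing intersection graphs of axis-parallel rectangles is NP-complete~\cite{Kra}. Theorem~\ref{thm:alg} shows that it becomes easy once one projection is known. The corresponding result for horizontal and vertical segments was proved in~\cite{FPS}.

\begin{cor}
Given an $n$-vertex graph $F$ and a closed interval $J(v)$ for each vertex, one can decide in $O(n^3)$ time whether $F$ is the intersection graph of rectangles of the form $R(v)\times J(v)$.
\end{cor}

\begin{proof}
Reject if $J(u)\cap J(v)=\emptyset$ for some edge $uv$. Otherwise, let $G_i$ be the subgraph of $F$ induced by the vertices $v$ for which $J(v)$ contains the $i$th smallest of the at most $2n$ endpoints. These graphs are in consecutive position, and their simultaneous representations are exactly the valid choices of $R$.
\end{proof}

\section{NP-Completeness for All Other Patterns}

We first prove hardness for an ordering problem, and then embed that problem in every pattern that lacks the consecutive ones property.

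An instance of \textsc{Three-Type Ordering} has a finite set $X$, each element of which has a \emph{type} in $\mathbb Z_3$. Let $Y_i$ be the set of elements whose type is not $i$. For each $i\in\mathbb Z_3$ we are given a family $\mathcal F_i$ of non-empty subsets of $Y_i$, such that some order of $Y_i$ makes all these subsets consecutive. The question is whether there is one linear order of $X$ such that, for every $i$, all sets of $\mathcal F_i$ are consecutive in its restriction to $Y_i$. We call such an order \emph{valid}.

\begin{lemma}\label{lem:order}
\textsc{Three-Type Ordering} is NP-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Bin Packing}, which is NP-complete even when the numbers are written in unary~\cite{GJ}. We are given items of positive integer sizes $\alpha_1,\dots,\alpha_h$, and $m\ge1$ bins of capacity $\beta\ge1$.

The set $X$ consists of $h+1$ disjoint sequences. The \emph{frame} $f_0,\dots,f_N$ has types that spell $m$ successive copies of the word $(120)^\beta10$. The sequence of item $j$ has types that spell $(012)^{\alpha_j}$. Any two successive elements $x,y$ of a sequence have different types. If $i$ is the third type, we put $\{x,y\}$ into $\mathcal F_i$. These sets impose exactly the following condition.
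\begin{itemize}
\item[$(*)$] An element that lies between two successive elements $x,y$ of a sequence has a type different from those of $x$ and $y$.
\end{itemize}
We also put $Y_2\setminus\{f_0\}$ and $Y_2\setminus\{f_N\}$ into $\mathcal F_2$. These two sets say that $f_0$ and $f_N$ are the two extreme elements of $Y_2$.

The pairs in each $\mathcal F_i$ form disjoint paths. In $\mathcal F_2$, the element $f_0$ is in no pair and $f_N$ ends a path. So each family separately can be made consecutive, as required.

Call $(f_q,f_{q+1})$ \emph{slot} $q$, and say that an element \emph{lies in} this slot if it is between $f_q$ and $f_{q+1}$. The slot is \emph{ascending} if the type of $f_{q+1}$ is one more than that of $f_q$, modulo $3$. Each copy of the word begins with $3\beta$ ascending slots, those within $(120)^\beta1$, which we call a \emph{bin}. The types that $(*)$ allows in these slots spell $(012)^\beta$. Each bin is followed by a slot with types $(1,0)$. These are the only slots that are not ascending, and the last slot is one of them.

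Given a packing, order the frame as $f_0,\dots,f_N$. Place the items of each bin one after another in its slots, with one element per slot. This order is valid.

Conversely, take a valid order. We first prove a claim: \emph{if an item element $e$ lies in an ascending slot $q$ and has a successor $e'$, then $f_{q+1}$ is between $e$ and $e'$, slot $q+1$ exists and is ascending, and $e'$ lies in it.}

Let $e$ have type $i$. Then $f_q$ and $e'$ have type $i+1$, and $f_{q+1}$ has type $i+2$. By $(*)$, $e'$ is not in slot $q$, and $f_q$ is not between $e$ and $e'$. So, reversing the order if necessary, $f_q,e,f_{q+1},e'$ appear in this order. Slot $q$ is not the last, so $f_{q+2}$ exists. Its type is $i$ or $i+1$, so it is not between $e$ and $e'$.

Suppose that $f_{q+2}$ precedes $e$. Then $e$ lies in slot $q+1$, so $f_{q+2}$ has type $i+1$. Now $f_q$ and $f_{q+2}$ have the same type, and one of them lies between the other and $f_{q+1}$. This violates $(*)$. Hence $f_{q+2}$ follows $e'$, and $e'$ lies in slot $q+1$. By $(*)$, $f_{q+2}$ has type $i$, which proves the claim.

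The first element of item $j$ has type $0$, so it belongs to $Y_2$ and lies between $f_0$ and $f_N$. It therefore lies in some slot. This slot has types $(1,2)$, so it is ascending and belongs to a bin. By the claim, the elements of the item lie in $3\alpha_j$ successive ascending slots, which we assign to them. All these slots belong to the same bin.

Finally, suppose that elements $e$ and $\bar e$ of different items are assigned the same slot $q$. They have the same type. If it is $2$, pass to their predecessors and slot $q-1$. We may thus assume that both have successors. One of them, say $\bar e$, lies between the other and $f_{q+1}$. By the claim, $\bar e$ lies between $e$ and its successor, violating $(*)$. So the items are assigned disjoint sets of slots, and those in any one bin have total size at most $\beta$.
\end{proof}

A \emph{route} from $c$ to $c'$ in a pattern $\mathcal L$ is a sequence
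\[
c=g_0,\ \Lambda_1,\ g_1,\ \dots,\ \Lambda_r,\ g_r=c'
\]
with $\Lambda_j\in\mathcal L$ and $g_{j-1},g_j\in\Lambda_j$ for all $j$. It \emph{avoids} an index if no $\Lambda_j$ contains that index. We use Tucker's theorem~\cite{Tuc}: \emph{$\mathcal L$ fails to have the consecutive ones property if and only if there are three distinct indices, every two of which are joined by a route that avoids the third.}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $\mathcal L$ has the consecutive ones property, Theorem~\ref{thm:alg} applies. Suppose it does not. The problem is in NP, since the endpoints of the intervals can be taken from $\{1,\dots,2n\}$. We reduce from \textsc{Three-Type Ordering}.

Let $c_0,c_1,c_2$ be three indices given by Tucker's theorem, with subscripts in $\mathbb Z_3$. For each type $i$, fix a shortest route from $c_{i+1}$ to $c_{i+2}$ that avoids $c_i$. As the route is shortest, its indices $g_j$ are distinct, and $g_j$ lies in no set of the route other than $\Lambda_j$ and $\Lambda_{j+1}$. In particular, none of $g_1,\dots,g_{r-1}$ is one of $c_0,c_1,c_2$. We build the graphs in three steps.
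\begin{enumerate}
\item For each $x\in X$, take the route for its type and create \emph{copies} $x^1,\dots,x^r$ with $L(x^j)=\Lambda_j$. Two copies in a common graph are adjacent if and only if they are copies of the same element. The graph $G_{c_i}$ receives exactly one copy of each element of $Y_i$, and no other copy.
\item For each $x$ and each $1\le j<r$, add four new vertices $p',p,q,q'$ to $G_{g_j}$ alone, together with the edges of the path $p',p,x^j,q,q'$.
\item For each $i$ and each $S\in\mathcal F_i$, add a new vertex $v_S$ to $G_{c_i}$ alone. In that graph, join it to the copies of the elements of $S$, and to every other $v_{S'}$ with $S\cap S'\ne\emptyset$.
\end{enumerate}
The instance has polynomial size and follows $\mathcal L$. Each $G_{c_i}$ is an interval graph, by the assumption on $\mathcal F_i$. Every component of any other graph is a clique or a six-vertex caterpillar, so these are interval graphs too.

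Given a valid order of $X$, assign pairwise disjoint intervals $I_x$ to the elements in that order. Represent $x^1,\dots,x^r$ by strictly nested intervals in the interior of $I_x$, with $x^1$ outermost. In Step~2, represent $p$ and $q$ by short intervals around the two endpoints of $R(x^j)$. Represent $p'$ and $q'$ by short intervals just outside $R(x^j)$ that meet $R(p)$ and $R(q)$ respectively. Let $R(v_S)$ be the smallest interval that contains $I_x$ for all $x\in S$. Since the sets of $\mathcal F_i$ are consecutive in $Y_i$, this is a simultaneous representation.

Conversely, take a simultaneous representation. In Step~2, $R(p)$ meets $R(x^j)$ and is not contained in it, because of $p'$. So it contains an endpoint of $R(x^j)$. Likewise $R(q)$ contains an endpoint, which must be the other one. The interval $R(x^{j+1})$ meets $R(x^j)$ and misses both $R(p)$ and $R(q)$. Hence $R(x^{j+1})\subseteq R(x^j)$, and there is a point $\pi(x)$ common to the intervals of all copies of $x$.

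Any two elements lie in a common $Y_i$, and their copies in $G_{c_i}$ are non-adjacent. So the points $\pi(x)$ are distinct, and we order $X$ by them. Let $S\in\mathcal F_i$, and let $x\in Y_i$ lie between two elements of $S$. The copies of these three elements in $G_{c_i}$ have disjoint intervals, in the same order as their points. The interval $R(v_S)$ meets the outer two, and so it meets the middle one. Thus $x\in S$, and the order is valid.

For the last assertion of the theorem, take $\mathcal L=\{\{1,2\},\{1,3\},\{2,3\}\}$.
\end{proof}

\section{Open Problem}

For graphs in consecutive position, our decision algorithm is linear in the total size of the adjacency matrices. In the sunflower case, time linear in the total number of vertices and edges is possible~\cite{RS}. Can that bound be achieved for all instances in consecutive position, together with the construction of a representation?

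\end{document}
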